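# Removing Pseudodisks in the Plane Admits a PTAS and a Subexponential Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many obstacles must be removed from the plane before two given points can be joined by a curve? For arbitrary connected obstacles this problem is APX-hard, and under the Exponential Time Hypothesis it has no subexponential algorithm. We show that both barriers disappear when the obstacles are pseudodisks, for example disks of arbitrary radii. We give a deterministic polynomial-time approximation scheme, which also handles weighted obstacles. We also give a randomized algorithm that decides in time $2^{O(k^{2/3}\log^2k)}n^{O(1)}$ whether $k$ removals suffice. Neither result restricts the sizes of the obstacles, their fatness, or the number that overlap in a point.

## 1 Introduction

An instance of Obstacle Removal consists of two points $s$ and $t$ and $n$ connected obstacles in the plane. We seek a curve from $s$ to $t$ that meets as few obstacles as possible, or obstacles of least total weight. An obstacle is paid for once, however often the curve enters it. The problem is known as Minimum Constraint Removal in motion planning and as Barrier Resilience in sensor networks, where the obstacles are disks.

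Disks have been the central case since Kumar, Lai and Arora [15] solved the version in which the curve traverses a strip. In the whole plane, the best published approximation ratio for unit disks is $2$, or $1.5$ if $s$ and $t$ are well separated [3, 6]. Korman et al. [11] gave an approximation scheme for fat obstacles of similar size and bounded *ply*, meaning that each point lies in a bounded number of obstacles. For disks of arbitrary radii and for pseudodisks, the $O(\sqrt n)$ ratio of Bandyapadhyay et al. [2] was superseded by a constant ratio that holds for all connected obstacles [13, 14].

We call a family of closed topological disks *non-piercing* [18] if $A\setminus B$ is path-connected or empty for all members $A,B$. Pseudodisks, whose boundaries cross pairwise at most twice, are non-piercing. This covers disks, axis-parallel squares, and homothets of any convex body in general position.

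**Theorem 1.1.** *For every $\varepsilon\in(0,1]$ there is a deterministic $(1+\varepsilon)$-approximation algorithm for weighted Obstacle Removal with non-piercing obstacles, with running time $n^{O(\varepsilon^{-10})}$.*

**Theorem 1.2.** *There is a randomized algorithm that, given non-piercing obstacles and an integer $k$, runs in time $2^{O(k^{2/3}\log^2k)}n^{O(1)}$ and, if some $s$-$t$ curve meets at most $k$ obstacles, finds one with probability at least $1/2$.*

Both proofs work with an equivalent graph problem. The *conflict graph* $G$ has two vertices per obstacle, and removing $k$ obstacles suffices exactly when $G$ has a vertex cover of size $n+k$. This formulation combines the odd-cycle characterization of Kumar et al. [14] with the standard reduction from Odd Cycle Transversal to Vertex Cover (see [16]). Our starting point is that, for non-piercing obstacles, the neighborhoods of the odd cycles of $G$ behave like nested separators.

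**Earlier Parameterized Algorithms, and Limits to Generalization.** Korman et al. [11] proved fixed-parameter tractability in $k$ for unit disks. Eiben and Lokshtanov [9] proved it for all connected obstacles, with running time $k^{O(k^3)}n^{O(1)}$. Kumar et al. [14] improved this to $2.3146^kn^{O(1)}$. An algorithm subexponential in $n$ was known for bounded ply [8].

Neither theorem extends to all connected obstacles. The general problem has no $2^{o(n)}$ algorithm under the Exponential Time Hypothesis [8]. It is APX-hard already for axis-parallel rectangles [2], so Theorem 1.1 fails, unless P = NP, once boundaries may cross four times. We do not settle whether the exact problem for disks is polynomial-time solvable or NP-hard.

### 1.1 Overview of the Algorithm

The linear programming relaxation of Vertex Cover has value $n$ on $G$. We therefore have to approximate the *gap* between the integral and fractional optima.

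After the Nemhauser–Trotter reduction we compute a fractional partition of the graph into edges and odd cycles, which we call *rings*. The total weight of the rings is within a constant factor of the gap. Whenever we delete a vertex of a ring, or divide a ring among several subproblems, the fractional lower bound increases.

One round of the algorithm cuts the graph into bands and deletes a few structured vertex sets from each band. The cuts cause an error, but the gap decreases by much more than this error. A shortest-path computation chooses all cuts and deletions together, and the bands are solved recursively. Since the total gap falls geometrically, the recursion depth depends only on $\varepsilon$.

The main step is a dichotomy for a group of rings. If many pairs of them touch, then one of polynomially many safe deletions destroys a fixed fraction of the group. If few pairs touch, then either such a deletion exists or the group contains many cuts on which we can predict the optimum almost correctly. The exact algorithm uses the same dichotomy and guesses the incorrect predictions.

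Several ingredients have precedents. The choice of cuts uses Baker's shifting [1]. The rerouting in Lemma 3.1 is a form of the even-crossing property of pseudodisks [5], and part (c) of that lemma is an analogue of dominating pairs [7]. Neighborhoods of odd cycles were used to approximate independent sets by Bonamy et al. [4], in graphs with boundedly many mutually non-touching odd cycles. Here their number is unbounded.

## 2 Preliminaries

**Graphs.** For a vertex set $S$, let $N(S)$ be the set of vertices with a neighbor in $S$. We identify paths and cycles with their vertex sets when convenient, so $C\subseteq N(C)$ for every cycle $C$. Cycles $C,C'$ *touch* if $C'\cap N(C)\ne\emptyset$. The two *alternating classes* of a path are its vertices in odd positions and its vertices in even positions.

**Vertex Covers.** Let $\mathrm{lp}(H)$ be the minimum value of a fractional vertex cover of $H$. We call $H$ *reduced* if $\mathrm{lp}(H)=|V(H)|/2$, or equivalently if $H$ has a fractional perfect matching.

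**Lemma 2.1** (Nemhauser and Trotter [17]). *Given $H$, one can find in polynomial time a reduced induced subgraph $H'$ and a set $V_1$ disjoint from it with the following properties. Every edge lies in $H'$ or has an end in $V_1$. We have $\mathrm{lp}(H)=|V_1|+\mathrm{lp}(H')$. Every vertex cover of $H$ has at least $|V_1|$ vertices outside $H'$.*

**Obstacles.** Boundaries are piecewise smooth, and two boundaries either coincide or have finitely many common points. In particular, repeated obstacles are allowed. We assume that the arrangement can be computed in polynomial time. Obstacles containing $s$ or $t$ must be removed, so we assume there are none.

**The Conflict Graph.** Identify the plane with $\mathbb C$ and put $f(z)=(z-s)/(z-t)$. On each obstacle $A$, the function $f$ has exactly two continuous square roots. The vertices of $G$ are the pairs $v=(A_v,\phi_v)$ of an obstacle and such a root. We call them the *lifts* of the obstacle.

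Vertices $u,v$ are adjacent if $\phi_u(p)=-\phi_v(p)$ for some $p\in A_u\cap A_v$. Fix one such *witness* $p_{uv}$ for every edge. Since $f(p_{uv})$ has only two square roots,

$$p_{uv}\in A_w\quad\Longrightarrow\quad w\text{ is adjacent to }u\text{ or }v.\tag{1}$$

We can compute $G$ from the arrangement by fixing an $s$-$t$ arc and recording a sign change whenever it is crossed.

**Lemma 2.2** (cf. [14]). *Some $s$-$t$ curve avoids a given set of obstacles if and only if $G$ has an independent set containing a lift of each of them.*

*Proof.* Such a choice of lifts is the same as a continuous square root of $f$ on the union of the obstacles. If an $s$-$t$ arc avoids the union, then a root exists on the complement of the arc in the Riemann sphere, which is simply connected. If the union separates $s$ from $t$, it contains a Jordan curve separating them. Along this curve $f$ winds once around $0$, so no root exists. ∎

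**Definition 2.3.** A *target* in a graph $H$ is a pair $(X,D)$ of disjoint vertex sets such that $X$ and $V(H)\setminus(X\cup D)$ are both independent. Its *gap* is
$$\mathrm{gap}(H,X)=|V(H)\setminus X|-\mathrm{lp}(H).$$

A target restricts to a target in every induced subgraph. Every path avoiding $D$ alternates between $X$ and its complement, and every odd cycle meets $D$.

**Observation 2.4.** *A solution removing $k$ obstacles gives a target in $G$ with gap $k$ and $|D|=2k$. A vertex cover of $G$ of size $n+k'$ gives a solution removing $k'$ obstacles.*

Indeed, the two lifts of each obstacle are adjacent, so $\mathrm{lp}(G)=n$. Take $X$ from Lemma 2.2 and let $D$ consist of both lifts of each removed obstacle. The remaining vertices are obtained from $X$ by negating the roots, so they are independent. The second statement is immediate from Lemma 2.2.

## 3 Odd Cycles of the Conflict Graph

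The following lemma is the only place where we use that the obstacles are non-piercing.

**Lemma 3.1.** *There is a linear order on the odd cycles of $G$, and for every odd cycle $C$ a partition of $V(G)$ into $\mathrm{In}(C)$, $N(C)$ and $\mathrm{Out}(C)$, with the following properties.*

*(a) No edge joins $\mathrm{In}(C)$ to $\mathrm{Out}(C)$.*

*(b) If $C$ precedes $C'$ and they do not touch, then*
$$C\subseteq \mathrm{In}(C'),\quad C'\subseteq \mathrm{Out}(C),\quad \mathrm{In}(C)\subseteq \mathrm{In}(C'),\quad \mathrm{Out}(C')\subseteq \mathrm{Out}(C).$$

*(c) Every connected non-bipartite induced subgraph $J$ has vertices $a,b$ such that every $a$-$b$ path in $J$ meets $N(C)$ for every odd cycle $C$ of $J$.*

*Comparisons, partitions and the vertices $a,b$ can be computed in polynomial time.*

*Proof.* Let $U(C)$ be the union of the obstacles of $C$. Form a closed curve $\gamma_C$ by joining, for each $u\in C$, the witnesses of its two edges on $C$ by a curve in $A_u$. Continue a square root of $f$ along $\gamma_C$. Its sign relative to the current lift changes at each witness, so it returns negated. Hence the winding numbers of $\gamma_C$ around $s$ and $t$ have different parities.

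Call a point outside $U(C)$ *inner* for $C$ if its winding number has the same parity as that of $s$, and *outer* otherwise. Thus $t$ is outer. Let $\mathrm{Out}(C)$ consist of the vertices $v\notin N(C)$ for which $A_v$ contains an outer point. The other vertices outside $N(C)$ form $\mathrm{In}(C)$.

**Claim.** *If $v\notin N(C)$, then the points of $A_v\setminus U(C)$ are all inner or all outer.*

*Proof of Claim.* By (1), $A_v$ contains no witness of $C$. We can therefore reroute the part of $\gamma_C$ belonging to each $u\in C$ within $A_u\setminus A_v$. As $A_u$ is simply connected, this preserves all winding numbers outside $U(C)$. The new curve avoids the connected set $A_v$, so its winding number is constant on $A_v$. ◁

For (a), let $uv$ be an edge with both ends outside $N(C)$. By (1), $p_{uv}\notin U(C)$. By the claim, $u$ and $v$ are both in $\mathrm{Out}(C)$ if this point is outer, and both in $\mathrm{In}(C)$ otherwise.

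Call a curve *generic* if, after its start, it avoids the finitely many points lying on two distinct boundaries. When a generic curve first enters the union of some obstacles, all of those obstacles that contain the entry point coincide as sets. Fix a generic $s$-$t$ curve $\pi$. Order the odd cycles by the first time $\pi$ meets $U(C)$, breaking ties lexicographically.

For (b), note that by (1) no obstacle of $C$ coincides with one of $C'$. So $\pi$ first meets $U(C)\cup U(C')$ in a point of $U(C)\setminus U(C')$, and this point is inner for $C'$. The claim and (a) give $C\subseteq\mathrm{In}(C')$.

Now let $p$ be outer for $C'$. Then $p\notin U(C)$. Follow a generic curve from $p$ until it first meets $U(C)\cup U(C')$, at $p'$. If $p'$ were in $U(C)$, it would be outer for $C'$, which is impossible. Thus $p'\in U(C')\setminus U(C)$, and $p'$ is outer for $C$ exactly when $p$ is. Taking $p=t$ shows that $C'\subseteq\mathrm{Out}(C)$. Consequently every outer point for $C'$ is outer for $C$.

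By (a), no vertex of $\mathrm{Out}(C')$ lies in $N(C)$, so $\mathrm{Out}(C')\subseteq\mathrm{Out}(C)$. A vertex of $\mathrm{In}(C)$ is then in neither $\mathrm{Out}(C')$ nor, by (a), $N(C')$. This proves (b).

For (c), choose $a,b\in V(J)$ whose obstacles contain the first and last point of $\pi$ in the union of the obstacles of $J$. If $a\notin N(C)$, then $A_a$ coincides with no obstacle of $C$, so the first point is inner for $C$ and $a\in\mathrm{In}(C)$. Likewise $b\in N(C)\cup\mathrm{Out}(C)$. Now apply (a).

All of these objects can be read off the arrangement. ∎

Write $C<C'$ if $C$ precedes $C'$ and they do not touch. By (b), this relation is transitive. From now on $H$ is an induced subgraph of $G$, we put $V=V(H)$, and the sets $N$, $\mathrm{In}$ and $\mathrm{Out}$ are restricted to $V$.

For reduced $H$, consider the following linear program over its odd cycles $C$ and edges $e$:
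$$\nu=\max\Big\{\sum_C\lambda_C\ :\ \sum_{C\ni v}\lambda_C+\sum_{e\ni v}\mu_e=1\ \ (v\in V),\quad\lambda,\mu\ge0\Big\}.$$
It is feasible because $H$ has a fractional perfect matching. Its dual is
$$\nu=\min\Big\{\sum_v z_v\ :\ z_u+z_v\ge0\ \ (uv\in E(H)),\quad\sum_{v\in C}z_v\ge1\ \ (C\text{ odd})\Big\}.$$
The dual constraints can be separated by finding a shortest odd cycle for the lengths $\ell_{uv}=z_u+z_v$. The ellipsoid method [10] therefore gives optimal solutions to both programs, with $\lambda$ of polynomial support. We fix these solutions. The cycles with $\lambda_C>0$ are the *rings* of $H$, and $\lambda_C$ is the *weight* of $C$.

A *decomposition* of $H$ is a sequence of pairs $(F_i,H_i)$, where $F_i\subseteq V$ and $H_i$ is an induced subgraph, such that every edge has an end in some $F_i$ or lies in some $H_i$. It *breaks* a ring if no $H_i$ contains that ring.

**Lemma 3.2.** *If a decomposition of a reduced graph $H$ breaks rings of total weight $\Lambda$, then*
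$$\sum_i\big(|F_i|+\mathrm{lp}(H_i)\big)\ge\frac{|V|+\Lambda}{2}.$$
*In particular, $\nu\le2\,\mathrm{gap}(H,X)$ for every target.*

*Proof.* Let $y$ be the sum of the indicator vectors of the $F_i$ and of optimal fractional covers of the $H_i$. Then $y$ is a fractional cover of $H$, so $y(C)\ge|C|/2$ for every ring.

If $C$ is broken, its edges in each $H_i$ form a forest, where the fractional and integral cover numbers agree. So $y(C)$ is at least the size of a vertex cover of $C$, which is at least $(|C|+1)/2$. Therefore
$$y(V)=\sum_e\mu_ey(e)+\sum_C\lambda_Cy(C)\ge\frac{|V|+\Lambda}2.$$
For the last statement, use the single pair consisting of $V\setminus X$ and the empty graph. ∎

Conversely, the rings account for a constant fraction of the optimal gap.

**Lemma 3.3.** *If $H$ is reduced, a vertex cover of size at most $|V|/2+72\nu$ can be found in polynomial time.*

*Proof.* Let $z$ be the dual solution and put $\delta=1/24$. The lengths $\ell$ are nonnegative, and every odd closed walk has length at least $2$.

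Consider a non-bipartite component $J$ of the subgraph induced by $\{v:|z_v|<4\delta\}$. Let $Q$ be an $\ell$-shortest path in $J$ between the vertices $a,b$ of Lemma 3.1(c), and let $d(v)$ be the $\ell$-distance from $v$ to $Q$ in $J$. Give $v$ a sign $\sigma_v=\pm1$ according to the parity of the number of edges on a fixed shortest path from $v$ to $Q$, continued along $Q$ to $a$.

Adjacent vertices $u,v$ of $J$ with $d(u),d(v)<8\delta$ have opposite signs. Indeed, their paths to $Q$ and the edge $uv$ form a walk of length less than $24\delta=1$, and the part of $Q$ between its ends is no longer. Equal signs would give an odd closed walk of length less than $2$.

On each such component define
$$h_v=\min\big\{\max\{8\delta-d(v),0\},\ 4\delta-|z_v|\big\}.$$
Elsewhere put $h_v=0$ and $\sigma_v=1$. Every edge satisfies $\big||z_u|-|z_v|\big|\le\ell_{uv}$, and hence $|h_u-h_v|\le\ell_{uv}$. By the previous paragraph, $|\sigma_uh_u+\sigma_vh_v|\le\ell_{uv}$. Thus $y_v=z_v+\sigma_vh_v$ satisfies
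$$0\le y_u+y_v\le2\ell_{uv}.$$

Choose $\xi$ uniformly from $(0,\delta)$. Let $[\alpha]$ be $1$ if $\alpha>\xi$, $-1$ if $\alpha<-\xi$, and $0$ otherwise. Put $x_v=[z_v]$ if $[z_v]\neq0$, and $x_v=[y_v]$ otherwise. Since $z$ and $y$ have nonnegative sums on edges, every neighbor $v$ of a vertex $u$ with $x_u=-1$ has $x_v=1$.

The vertices with $x_v=0$ induce a bipartite graph. They satisfy $|z_v|\le\delta$ and $h_v\le2\delta$. An odd cycle among them would lie in one of the components $J$ and have a vertex $v$ adjacent to $Q$. Then $d(v)<5\delta$ and $h_v\ge3\delta$, a contradiction.

Take all vertices with $x_v=1$ and the smaller side of this bipartite graph. This is a vertex cover of size at most $(|V|+\sum_vx_v)/2$. For every edge,
$$\Pr[x_u\ne-x_v]\le\Pr\big[[z_u]\ne[-z_v]\big]+\Pr\big[[y_u]\ne[-y_v]\big]\le3\ell_{uv}/\delta.$$
If $\mu'$ is a fractional perfect matching, then $\sum_e\mu'_e\ell_e=\sum_vz_v=\nu$. Hence
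$$\mathbb E\sum_vx_v=\sum_{uv}\mu'_{uv}\,\mathbb E(x_u+x_v)\le6\nu/\delta=144\nu.$$
The threshold $\xi$ has only $O(|V|)$ different outcomes, and we try them all. ∎

## 4 Approximation Scheme for Obstacle Removal

Fix an integer $r\ge8$, and put $K=160r^5$ and $\theta=r/(2K)$. Our main technical statement gives decompositions whose progress is of order $r/K$ and whose error is of order $1/K$.

**Lemma 4.1.** *Let $H$ be reduced. In time $n^{O(K)}$ one can construct an acyclic directed multigraph $\mathcal N$ with a source, a sink, and arcs $e$ labeled by pairs $(F_e,H_e)$, such that the labels on every source-sink path form a decomposition of $H$. Moreover, for every target $(X,D)$ there is a distribution on source-sink paths $\Pi$ with*
$$\mathbb E\sum_{e\in\Pi}\big(|F_e|+|V(H_e)\setminus X|\big)\le|V\setminus X|+2|D|/K,\tag{2}$$
$$\mathbb E\sum_{e\in\Pi}|D\cap V(H_e)|\le|D|+2|D|/K,\tag{3}$$
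$$\mathbb E\,\Lambda\ge\theta\,(\nu-|D|/r),\tag{4}$$
*where $\Lambda$ is the weight of the rings broken by $\Pi$.*

### 4.1 Algorithm assuming Lemma 4.1

> **Algorithm 1:** $\mathrm{Cover}(H,d)$
>
> 1. Apply Lemma 2.1. Set $V_1$ aside and replace $H$ by $H'$.
> 2. Compute the rings of $H$ and the vertex cover $W$ of Lemma 3.3.
> 3. If $d=0$, return $V_1\cup W$.
> 4. Construct $\mathcal N$. For every arc $e$, compute $W_e=F_e\cup\mathrm{Cover}(H_e,d-1)$.
> 5. Find a source-sink path minimizing $\sum_e|W_e|$, and let $W'$ be the union of its sets $W_e$.
> 6. Return $V_1$ together with the smaller of $W$ and $W'$.

The algorithm returns a vertex cover in time $n^{O(K(d+1))}$.

**Lemma 4.2.** *Let $d\le K/400$, $a_d=143(1-\theta/144)^d$ and $b_d=400d/K$. For every target $(X,D)$ in $H$,*
$$|\mathrm{Cover}(H,d)|\le|V\setminus X|+a_d\,\mathrm{gap}(H,X)+b_d|D|.$$

*Proof.* By Lemma 2.1, $|V_1|+|V(H')\setminus X|\le|V\setminus X|$ and $\mathrm{gap}(H',X)\le\mathrm{gap}(H,X)$. So we may assume that $H$ is reduced. Write $\Delta=\mathrm{gap}(H,X)$. Lemmas 3.2 and 3.3 give
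$$|W|\le|V|/2+144\Delta=|V\setminus X|+143\Delta,$$
which settles $d=0$.

Let $d\ge1$. If $\nu\le\Delta/72$, then $|W|\le|V\setminus X|$. Otherwise take the random path of Lemma 4.1 and put $\rho=2|D|/K$. By (2), (4) and Lemma 3.2,
$$\mathbb E\sum_{e\in\Pi}\mathrm{gap}(H_e,X)\le\Delta+\rho-\frac{\mathbb E\Lambda}2\le\Big(1-\frac\theta{144}\Big)\Delta+\rho+\frac{|D|}{4K}.$$
Apply induction to each $H_e$ and use (2) and (3). As $a_{d-1}\le143$ and $b_{d-1}\le1$,
$$\mathbb E\sum_{e\in\Pi}|W_e|\le|V\setminus X|+a_d\Delta+b_{d-1}|D|+145\rho+\frac{143|D|}{4K}.$$
The last two terms sum to at most $400|D|/K$. The path chosen in line 5 is at least as good as this expectation. ∎

*Proof of Theorem 1.1.* First suppose that the obstacles are unweighted, with optimum $k$. Choose
$$r=\lceil10^6\varepsilon^{-1}\ln(286/\varepsilon)\rceil,\qquad d=\lceil(144/\theta)\ln(286/\varepsilon)\rceil.$$
Then $a_d\le\varepsilon/2$. Since $144/\theta=288K/r$, we also have $b_d\le\varepsilon/4$. By Observation 2.4 and Lemma 4.2, $\mathrm{Cover}(G,d)$ has size at most $n+(1+\varepsilon)k$, which gives the required solution. The exponent of the running time is $O(Kd)=O(\varepsilon^{-9}\log^{10}(2/\varepsilon))$.

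For weighted obstacles, assume $\varepsilon\le1/2$ and remove all obstacles of weight zero. If the optimum $\mathrm{OPT}$ is positive, guess the largest weight $w^*$ in an optimal solution and put $u=\varepsilon w^*/n$. Replace each obstacle $A$ by $\lceil\min\{w(A),3nw^*\}/u\rceil$ copies. The new instance has $O(n^3/\varepsilon)$ obstacles and optimum at most $(1+\varepsilon)\mathrm{OPT}/u$.

The curve we find meets at most $(1+\varepsilon)^2\mathrm{OPT}/u<3nw^*/u$ copies. It therefore meets no obstacle whose weight was truncated, and its weight is at most $(1+\varepsilon)^2\mathrm{OPT}$. Rescaling $\varepsilon$ completes the proof. ∎

### 4.2 Proof of Lemma 4.1

Throughout this subsection $H$ is reduced and $(X,D)$ is a target. The target is used only in the analysis.

#### 4.2.1 Sketch of the Proof

Between two rings $C<C'$ we compute a minimum vertex cut and a maximum family of disjoint paths. Each path meets the neighborhood of every ring in between. So one of its alternating classes is adjacent to half of those rings, by weight.

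If this class lies in $X$, we can delete its neighbors and break many rings. If that happens for none of the paths, we call the pair a *gate*. At a gate, every path avoiding $D$ has its other class in $X$, so we know the status of its cut vertex.

We take a longest chain of gates and cut at every $K$-th one. Rings that span about $r$ or more gates are broken with probability of order $r/K$. For the other rings, the maximality of the chain forces useful deletions to exist.

#### 4.2.2 Gates and Windows

A *window* is a set of rings of the form $\{C:C^-<C<C^+\}$, where $C^-,C^+$ are rings and either or both conditions may be omitted. There are polynomially many windows.

A *pair* is $g=(C,C')$ for rings $C<C'$. Let $\mathrm{Btw}(g)$ be the window between them. For pairs $g,h$, write $g<h$ if the second ring of $g$ is less than the first ring of $h$. A *chain* is a sequence of pairs increasing in this sense.

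For a pair $g=(C,C')$, apply Menger's theorem to the two *end sets* $V\setminus\mathrm{Out}(C)$ and $V\setminus\mathrm{In}(C')$. We obtain:

- a family $\mathcal P_g$ of disjoint paths, each meeting the first end set only in its first vertex and the second only in its last vertex;
- sets $L_g,R_g$ with union $V$, containing the respective end sets, with no edge between $L_g\setminus R_g$ and $R_g\setminus L_g$, such that $T_g=L_g\cap R_g$ consists of one vertex from each path.

A vertex in both end sets is a one-vertex path of $\mathcal P_g$. By Lemma 3.1(a) and (b), the paths avoid $\mathrm{In}(C)$ and $\mathrm{Out}(C')$. So does $T_g$, and therefore
$$V\setminus\mathrm{Out}(C)\subseteq L_g\subseteq V\setminus\mathrm{Out}(C'),\qquad V\setminus\mathrm{In}(C')\subseteq R_g\subseteq V\setminus\mathrm{In}(C).\tag{5}$$
In particular, $g<h$ implies $L_g\subseteq L_h$ and $R_h\subseteq R_g$.

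Let $P\in\mathcal P_g$ and $C''\in\mathrm{Btw}(g)$. The path $P$ starts outside $\mathrm{Out}(C'')$ and ends outside $\mathrm{In}(C'')$, so it meets $N(C'')$. We can therefore fix a nonempty alternating class $S$ of $P$ such that $N(S)$ meets at least half of $\mathrm{Btw}(g)$ by weight. We call $S$ the *heavy class* of $P$. Let $B_g$ consist of the vertices of $T_g$ that lie in the heavy class of their path.

**Definition 4.3.** A pair $g$ is a *gate* if no heavy class of a path in $\mathcal P_g$ is contained in $X$. The *errors* of $g$ are the vertices in $B_g\cap X$ and those in $T_g\setminus(B_g\cup X)$. Their number is $\mathrm{err}(g)$.

**Lemma 4.4.** *Every error of a gate $g$ lies on a path of $\mathcal P_g$ that meets $D$. The gates of any chain have at most $2|D|$ errors in total.*

*Proof.* Let $g=(C,C')$ be a gate. If $P\in\mathcal P_g$ avoids $D$ or has only one vertex, its alternating classes are $P\cap X$ and $P\setminus X$. The heavy class is then $P\setminus X$, so $P$ contains no error.

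Charge each error to a vertex $v\in D$ on its path. This path has at least two vertices, so $v$ is not in both end sets, and $v\notin N(C)\cap N(C')$. Also $v\notin\mathrm{In}(C)\cup\mathrm{Out}(C')$. Thus $v$ lies in parts of different types in the partitions for $C$ and $C'$. Along an increasing sequence of rings, the type moves monotonically from $\mathrm{Out}$ through $N$ to $\mathrm{In}$, by Lemma 3.1(b). So $v$ is charged by at most two gates, and once by each. ∎

Let $\mathcal A$ be a nonempty window. A *random ring* of $\mathcal A$ is drawn with probability proportional to its weight. Let $\tau(\mathcal A)$ be the probability that two independent random rings touch.

A set $S$ is *$\eta$-strong* for $\mathcal A$ if $N(S)$ meets a random ring with probability at least $\eta$. Let $B(\mathcal A,\eta)$ be the set of vertices $v$ for which $\{v\}$ is $\eta$-strong. Deleting $D$ from a ring $C$ leaves at most $|C\cap D|$ paths. We call their intersections with $X$ the *runs* of $C$. Each run is an alternating class of its path.

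**Lemma 4.5.** *Suppose that a random ring $C$ of $\mathcal A$ satisfies $\mathbb E|C\cap D|\le q$, meets $B(\mathcal A,\eta)$ with probability less than $\eta$, and has an $\eta$-strong run with probability less than $\eta$. Then $\tau(\mathcal A)\le8q\eta$.*

*Proof.* Every edge has an end in $X\cup D$. So if $C$ and $C'$ touch, then $N(C\cap(X\cup D))$ meets $C'$, or the same holds with the roles exchanged.

The set $C\cap(X\cup D)$ is a union of at most $2|C\cap D|$ runs and single vertices. Except with probability $2\eta$, none of them is $\eta$-strong. Hence $\tau(\mathcal A)\le2(2\eta+2q\eta)$. Finally, $q\ge1$ because every ring meets $D$. ∎

**Lemma 4.6.** *If $\tau(\mathcal A)\le1/(40r)$, one can find in polynomial time a chain $g_1<\dots<g_r$ of pairs of rings from $\mathcal A$ such that each $\mathrm{Btw}(g_i)$ is a subset of $\mathcal A$ with at least a $1/(20r)$ fraction of its weight. In particular, all heavy classes of these pairs are $1/(40r)$-strong for $\mathcal A$.*

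*Proof.* Normalize the weight of $\mathcal A$ to $1$ and put $\beta=1/(20r)$. Call a ring of $\mathcal A$ *quiet* if the rings of $\mathcal A$ touching it, including itself, have weight at most $\beta$. By Markov's inequality, the quiet rings have weight at least $1/2$.

Scan the quiet rings in the order of Lemma 3.1 and select the first. After selecting $C$, pass over rings until their total weight first reaches $3\beta$. It is then less than $4\beta$. Select the next ring $C'$ that does not touch $C$, and repeat.

Each selection, including the last, accounts for quiet weight at most $5\beta$. So we select at least $1/(10\beta)=2r$ rings. Of the rings passed over between $C$ and $C'$, weight at least $3\beta-2\beta$ touches neither. Pair the first selected ring with the second, the third with the fourth, and so on. Transitivity gives $\mathrm{Btw}(g_i)\subseteq\mathcal A$. ∎

#### 4.2.3 Finishing the Proof

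Put $\eta=1/(320r^3)$, so that $\theta=\eta/r$. Let $\mathcal B$ consist of the sets $B(\mathcal A,\eta)$ for all nonempty windows, and of the sets $N(S)$ where $S$ is a single vertex, a heavy class, a ring, or an alternating class of a subpath of a ring. This family has polynomial size.

**The graph $\mathcal N$.** Its nodes are all pairs, a source $\bot$ below every other node, and a sink $\top$ above every other node. Put $(L_\bot,R_\bot)=(\emptyset,V)$ and $(L_\top,R_\top)=(V,\emptyset)$, with $T$ and $B$ empty for both.

For all nodes $g<h$ and every union $Y$ of at most $2K$ members of $\mathcal B$, add an arc $e$ from $g$ to $h$ with
$$U_e=R_g\cap L_h,\qquad F_e=\big(U_e\cap(B_h\cup Y)\big)\setminus B_g,\qquad H_e=H[U_e\setminus(B_g\cup F_e)].$$

Consider a source-sink path. Since $B_h\subseteq B_g\cup F_e$ on each arc, the sets $F_e$ together contain $B_g$ for every node $g$ of the path. Given an edge of $H$, let $h$ be the first node for which $L_h$ contains both ends. The edge lies in $U_e$ for the arc $e$ entering $h$. So the labels form a decomposition.

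**The random path.** Let $g_1<\dots<g_m$ be a longest chain of gates, possibly empty, and write $g_i=(C_i,C_i')$. Put $g_i=\bot$ for $i\le0$ and $g_i=\top$ for $i>m$.

For a ring $C$, let $a(C)$ be the largest index with $C'_{a(C)}<C$, or $0$ if there is none. Let $b(C)$ be the smallest index with $C<C_{b(C)}$, or $m+1$ if there is none. Then $a(C)<b(C)$. For $1-r\le j\le m$ define the window
$$\mathcal A_j=\{C:a(C)\ge j,\ b(C)\le j+r\}.$$
Each ring lies in at most $r$ of these windows. It lies in at least one if $b(C)-a(C)\le r$, in which case we call it *short*.

Call $\mathcal A_j$ *cheap* if it is nonempty and its random ring satisfies $\mathbb E|C\cap D|\le r^2$.

**Claim.** *For every cheap $\mathcal A_j$ there is a set $M_j\in\mathcal B$, disjoint from $X$, that meets at least an $\eta$ fraction of $\mathcal A_j$ by weight.*

*Proof of Claim.* Suppose not. If $S\subseteq X$, then $N(S)$ is disjoint from $X$. So no single vertex, heavy class or run contained in $X$ is $\eta$-strong for $\mathcal A_j$. In particular $B(\mathcal A_j,\eta)$ is disjoint from $X$, and so it meets less than an $\eta$ fraction of $\mathcal A_j$.

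Lemma 4.5 gives $\tau(\mathcal A_j)\le8r^2\eta=1/(40r)$. The $r$ pairs of Lemma 4.6 have $\eta$-strong heavy classes, so they are gates. They can replace the at most $r-1$ gates with indices $j+1,\dots,j+r-1$. This contradicts the choice of $m$. ◁

Choose a residue $\sigma$ modulo $K$ uniformly at random. For each $i\equiv\sigma$ with $1-K\le i\le m$, the path $\Pi$ uses the arc $e_i$ from $g_i$ to $g_{i+K}$ defined by
$$Y_i=N(C_{i-1})\ \cup\ N(C'_{i+K+1})\ \cup\bigcup_{j=i-r-1}^{i+K+1}M_j.$$
Undefined terms are omitted. There are at most $K+r+5\le2K$ terms.

We have $Y_i\cap U_{e_i}\cap X=\emptyset$. For the sets $M_j$ this is the claim. A vertex $v\in U_{e_i}\cap N(C_{i-1})$ is outside $\mathrm{Out}(C_{i-1})$. By (5) it is also outside $\mathrm{In}(C_i)\supseteq\mathrm{In}(C'_{i-1})$. So it is a one-vertex path of the gate $g_{i-1}$, and $v\notin X$. The term $N(C'_{i+K+1})$ is symmetric.

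**Proof of (2) and (3).** Let $E$ be the total number of errors of the gates on $\Pi$. By Lemma 4.4, $\mathbb E E\le2|D|/K$. For an arc $e$ of $\Pi$ from $g$ to $h$, the previous paragraph gives
$$|F_e|+|V(H_e)\setminus X|\le|U_e\setminus(X\cup B_g)|+|B_h\cap X|.$$
The set $U_e$ is the disjoint union of $T_g$ and $L_h\setminus L_g$, and the sets $L_h\setminus L_g$ along $\Pi$ partition $V$. So the right-hand sides sum to $|V\setminus X|+E$. This proves (2).

The same partition gives $\sum_e|D\cap V(H_e)|\le|D|+E$, because every vertex of $D$ in $T_g\setminus B_g$ is an error. This proves (3).

**Proof of (4).** Suppose that a ring $C$ lies in $H_{e_i}$. If $i\ge2$, then $C$ avoids $N(C_{i-1})$ and, by (5), $\mathrm{In}(C_{i-1})$. Hence $C_{i-1}<C$. Together with the symmetric argument, this gives
$$a(C)\ge i-2,\qquad b(C)\le i+K+2.\tag{6}$$
These inequalities hold trivially when the corresponding ring is undefined.

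If $C$ is not short, then at most $K+4-r$ integers $i$ satisfy (6). So $C$ is broken with probability at least $(r-4)/K\ge\theta$.

If $C\in\mathcal A_j$ meets $M_j$, then $C$ is always broken. Indeed, (6) and $b(C)-r\le j\le a(C)<b(C)$ imply $i-r-1\le j\le i+K+1$. So $M_j\subseteq Y_i$, and $C$ cannot lie in $H_{e_i}$.

Finally, the packing constraints give $\sum_C\lambda_C|C\cap D|\le|D|$. As each ring lies in at most $r$ windows, the weights of the windows that are not cheap sum to at most $r|D|/r^2=|D|/r$. Let $\nu_0$ be the weight of the short rings. The weights of the cheap windows then sum to at least $\nu_0-|D|/r$. Hence the sets $M_j$ break short rings of weight at least
$$\frac\eta r\,(\nu_0-|D|/r)=\theta\,(\nu_0-|D|/r).$$
The other rings contribute at least $\theta(\nu-\nu_0)$ in expectation. This proves (4) and Lemma 4.1. ∎

## 5 Subexponential Algorithm for Obstacle Removal

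We use two published results.

- A vertex cover of size at most $\mathrm{lp}(H)+\gamma$ can be found, if one exists, in time $2.3146^\gamma n^{O(1)}$ [16].
- Given a digraph and vertex sets $S,T$, one can find in randomized polynomial time, with exponentially small failure probability, a set of $O(|S|^2|T|)$ vertices that contains a minimum $(S',T')$ vertex cut for all $S'\subseteq S$ and $T'\subseteq T$. Cuts may contain terminals [12].

We assume that $k$ exceeds a suitable constant, since otherwise exhaustive search is polynomial.

**Lemma 5.1.** *If the optimum is at most $k$, one can find in randomized polynomial time a set $Z\subseteq V(G)$ of size $k^{O(1)}$ such that $G-Z$ is bipartite and, with probability at least $3/4$, $G$ has a target with gap at most $k$, $D\subseteq Z$ and $|D|\le2k$.*

*Proof.* Use Theorem 1.1 to find a solution $\mathcal Y$ with at most $2k$ obstacles. Choose independent lifts $v_A$ of the obstacles $A\notin\mathcal Y$, and let $\bar v_A$ be the other lifts. Form the intersection graph of these obstacles, with arcs in both directions. For every lift $y$ of an obstacle in $\mathcal Y$, add $k+1$ sources with arcs to all $A$ for which $v_A$ is adjacent to $y$. Also add $k+1$ sinks with arcs from all $A$ for which $\bar v_A$ is adjacent to $y$.

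Let $X_0$ be the set of lifts of $\mathcal Y$ in a maximum independent set of $G$. Suppose we remove a set $\mathcal Q$ of obstacles outside $\mathcal Y$. On each component of the remaining intersection graph, an independent choice of lifts consists of all $v_A$ or of all $\bar v_A$. So $X_0$ extends to all of these obstacles exactly when $\mathcal Q$ separates the sources of $X_0$ from its sinks.

A minimum such cut has size at most $k$, and so contains no source or sink. Every minimum cut therefore completes $X_0$ to an optimal solution. Apply [12], and let $Z$ consist of the lifts of $\mathcal Y$ and of the obstacles returned. The target is given by Observation 2.4. ∎

Call a target *admissible* if $D\subseteq Z$ and $|D|\le2k$. We describe a procedure $\mathrm{Exact}(H,\gamma)$, for half-integers $0\le\gamma\le k$, that always returns a vertex cover. If $H$ has an admissible target with gap at most $\gamma$, then with high probability the cover has size at most $\mathrm{lp}(H)+\gamma$. The call $\mathrm{Exact}(G,k)$ then proves Theorem 1.2.

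### 5.1 The Algorithm

By Lemma 2.1 we may assume that $H$ is reduced. If $\gamma\le k^{2/3}$, use [16], returning $V$ if it finds no cover. If $72\nu\le\gamma$, use Lemma 3.3. Otherwise let $\mathcal A$ be the window of all rings and put
$$r=3\lceil k^{1/3}\rceil,\qquad\eta=\frac{\nu}{640rk}.$$
In this section *strong* means $\eta$-strong for $\mathcal A$. If $\tau(\mathcal A)\le1/(40r)$, compute the chain of Lemma 4.6.

The components of $H-Z$ are *blocks*. Each is bipartite, and it is *balanced* if its two sides have equal size. The larger sides of all blocks form an independent set, which has at most $|V|/2$ vertices. Hence at most $|Z|$ blocks are unbalanced.

Form a list $\mathcal S$ of the following $k^{O(1)}$ sets.

1. The single vertices of $Z\cap V$ and the sides of the unbalanced blocks. If some block has two strong sides, include both sides of one such block.
2. Two sets for each $z\in Z\cap V$. Fix a neighbor of $z$ in each block adjacent to $z$. Include the union of the sides containing these neighbors, and the union of the opposite sides.
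3. The heavy classes of those paths of the chain that meet $Z$, if the chain was computed.
4. For each of $\lceil k/\eta\rceil$ independent random rings, the alternating classes of all subpaths running strictly between two, possibly equal, vertices of $Z$.

To *solve* an induced subgraph $H'$, let $\Lambda$ be the weight of the rings not contained in $H'$. Call $\mathrm{Exact}(H',\gamma')$ for all half-integers $0\le\gamma'\le\gamma-\Lambda/2$ and keep the smallest cover, using $V(H')$ if there is no such call. The procedure returns the smallest among $V$ and the covers produced by the following branches.

**Deletion.** Let $B$ be $B(\mathcal A,\eta)$ or $N(S)$ for some $S\in\mathcal S$. If $B$ meets rings of weight at least $\eta\nu$, solve $H-B$ and add $B$.

**Separation.** Let $g$ be a pair in the middle third of the chain. Choose at most $12k/r$ paths of $\mathcal P_g$ that meet $Z$. Obtain $I$ from $T_g\setminus B_g$ by reversing the membership of the cut vertices on these paths, and put $F=(T_g\setminus I)\cup N(I)$. Solve $H[L_g\setminus(T_g\cup F)]$ and $H[R_g\setminus(T_g\cup F)]$, and add $F$.

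### 5.2 Proof of Theorem 1.2

**Correctness.** Let $(X,D)$ be admissible with gap at most $\gamma$. Suppose that no vertex of an induced subgraph $H'$ has a neighbor in $X\setminus V(H')$. Lemma 3.2, applied to $(V\setminus(X\cup V(H')),H')$, gives
$$\mathrm{gap}(H',X)\le\gamma-\Lambda/2.$$
By induction, solving $H'$ then gives a cover of size at most $|V(H')\setminus X|$. It therefore suffices to find a deletion branch with $B\cap X=\emptyset$, or a separation branch with $I=T_g\cap X$.

The set $X$ meets each block in exactly one of its sides. If a block has two strong sides, item 1 supplies a correct deletion. Otherwise, in every balanced block whose outside neighbors all lie in $D$, change $X$ if necessary to use a side that is not strong. This preserves admissibility and the gap.

Suppose that no deletion branch is correct. Then no strong member of $\mathcal S$ lies in $X$, and so the side of $X$ in a block is never strong. This follows from item 1 for unbalanced blocks, from item 2 for blocks with a neighbor in $Z\setminus D$, and from our modification for the remaining blocks. With item 1, it follows that no vertex of $X$ is strong. So $B(\mathcal A,\eta)$ is disjoint from $X$, and hence meets less than an $\eta$ fraction of the rings.

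If at least an $\eta$ fraction of the rings have a strong run, then item 4 finds one, except with probability $e^{-k}$. So we may assume that less than an $\eta$ fraction do. Lemma 4.5, with $q=2k/\nu$, now gives $\tau(\mathcal A)\le1/(40r)$, and the chain was computed.

Since $\nu\le|D|\le2k$, we have $\eta\le1/(40r)$, so all heavy classes of the chain are strong. None lies in $X$: a path meeting $Z$ is covered by item 3, and every other path lies in a block. Thus all $r$ pairs are gates. By Lemma 4.4, one in the middle third has at most $12k/r$ errors, all on paths meeting $Z$. The corresponding separation branch is correct.

**Running time.** Branching occurs only if $\gamma>k^{2/3}$ and $\nu>\gamma/72$. A deletion decreases the budget by at least $\eta\nu/2=\Omega(\gamma^2/(rk))$. It therefore increases $1/\gamma$ by $\Omega(1/(rk))$, and a recursion path contains $O(k^{2/3})$ deletions. Each has $k^{O(1)}$ choices.

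In a separation, each subgraph misses the sets $\mathrm{Btw}(h)$ for all pairs $h$ in one outer third of the chain, by (5). These sets are disjoint and have total weight at least $\nu/60$. The budget thus decreases by at least $\gamma/8640$, and a recursion path contains $O(\log k)$ separations. Each has $k^{O(k^{2/3})}$ choices.

The recursion tree therefore has $2^{O(k^{2/3}\log^2k)}$ nodes, each taking time $2^{O(k^{2/3})}n^{O(1)}$. The correct choices form a subtree with $k^{O(1)}$ nodes, because it forks only at separations. The sampling fails at one of these nodes with probability at most $k^{O(1)}e^{-k}\le1/4$. Together with Lemma 5.1 and Observation 2.4, this proves the theorem. ∎
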